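\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Reduction Rule}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\EEE}{\textsc{Euclidean Embedding Editing}}

\title{A Few Bases Suffice: A Short Proof of Compression and
Fixed-Parameter Tractability for Euclidean Embedding Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\EEE{} asks whether a table of distances between $n$ points can be made
realizable in $\R^d$ by deleting points and changing distances, using at most
$k$ operations and staying within a weight budget. Bentert, Fomin, Golovach,
Ramanujan, and Saurabh [SoCG '25] compressed this problem in polynomial time to
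$\Oh((dk)^2)$ points and used the compression to solve it in time
$(dk)^{\Oh(d+k)}+n^{\Oh(1)}$.

We give a short proof of both results, with better bounds. Our compression
greedily picks $2k+1$ disjoint affine bases among the rows of the squared
distance matrix and discards all other points. It leaves $\Oh(k(d+k))$ points,
and its analysis needs only elementary linear algebra. Combined with a known
algebraic test for embeddability, it solves the problem in time
$(d+k)^{\Oh(k)}+n^{\Oh(1)}$.
\end{abstract}

\section{Introduction}

Which tables of numbers are the pairwise distances of points in $\R^d$? The
classical answers of Menger~\cite{Menger} and Schoenberg~\cite{Schoenberg} lead
to efficient tests, and these are used in tasks such as locating sensors and
reconstructing molecules~\cite{DPRV}. Measured distances, however, contain
errors, and one wrong entry can make a table unrealizable. It is then natural to
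ask for a cheap repair.

Bentert, Fomin, Golovach, Ramanujan, and Saurabh~\cite{BFGRS} allow two kinds of
repair: a point can be discarded as an \emph{outlier}, and the distance between
two points can be \emph{modified}. Writing $X^{(2)}$ for the set of two-element
subsets of $X$, their problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\EEE

\smallskip
\emph{Input:} A distance space $(X,\rho)$, weights $w_O\colon X\to\Z_{\ge0}$ and
$w_M\colon X^{(2)}\to\Z_{\ge0}$, and integers $W,k_O,k_M\ge0$ and $d\ge1$.

\smallskip
\emph{Question:} Do there exist $O\subseteq X$ and $D\subseteq X^{(2)}$ with
$|O|\le k_O$, $|D|\le k_M$, and $w_O(O)+w_M(D)\le W$, such that deleting $O$ and
suitably changing the distances of the pairs in $D$ gives a space that embeds
isometrically into $\R^d$?
\end{minipage}}
\end{center}

Throughout, $n=|X|$ and $k=k_O+k_M$. The main result of~\cite{BFGRS} is that the
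problem is fixed-parameter tractable (FPT) in $k+d$, and most of the work goes
into reducing the number of points. We show that the linear relations among the
rows of the input matrix already tell us which points can be dropped.

\medskip\noindent
EXAMPLE: The points $0,1,2,3$ of the real line have the squared distance matrix
\[
M=\begin{bmatrix}0&1&4&9\\1&0&1&4\\4&1&0&1\\9&4&1&0\end{bmatrix}.
\]
Its rows satisfy $M_3=M_0-3M_1+3M_2$, with coefficients that sum to one. The
same coefficients give the position of the last point:
$3=0-3\cdot1+3\cdot2$. We will see that such a relation always yields a valid
position, and that it survives all edits made away from the points involved.

\subsection{Our results}

We compress \EEE{} in polynomial time to at most $(2k+1)(d+2k+2)$ points
(Theorem~\ref{thm:compression}), and we solve it in time
$(d+k)^{\Oh(k)}+n^{\Oh(1)}$ (Theorem~\ref{thm:fpt}). These statements imply the
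compression to $\Oh((kd)^2)$ points and the running time
$(dk)^{\Oh(d+k)}+n^{\Oh(1)}$ of~\cite{BFGRS}, for the full weighted problem and
including the bound on the compressed weights. As there, distances are handled
in the real RAM model.

Our main contribution is the simpler proof of the compression. The original
proof starts from a $(d+3)$-approximate outlier set and splits the other points
into metric bases. For each approximate outlier it defines an equivalence
relation on these bases, and it then applies four reduction rules and a marking
procedure. Its analysis rests on Blumenthal's theory of Euclidean
embeddings~\cite{Blumenthal}. We replace all of this by repeated Gaussian
elimination on one matrix, justified by two short lemmas.

We use two results without proof: the weight reduction of Frank and Tardos, and a
decision procedure for polynomial inequalities. Both serve the same purposes
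in~\cite{BFGRS}, and neither is involved in reducing the number of points.

\subsection{Related work}

Sidiropoulos, Wang, and Wang~\cite{SWW} introduced the case $k_M=0$. Bentert et
al.~\cite{BFGRS} also give faster algorithms for that case and several hardness
results, which we do not revisit. For the unweighted case with $k_O=0$,
approximation schemes in fixed dimension were found by Fan~\cite{Fan} and by
Bhore, Dey, de Mesmay, and Newman~\cite{BDMN}. Fomin, Golovach, Ramanujan, and
Saurabh~\cite{FGRS} give compressions for the related completion problem, where
the entries to be chosen are known in advance. We know of no earlier proof of
the compression for \EEE{} other than the one in~\cite{BFGRS}.

The idea of keeping more disjoint bases than a solution can touch is not ours.
Fomin, Lokshtanov, Meesum, Saurabh, and Zehavi~\cite{FLMSZ} apply it to the
columns and rows of a matrix in their algorithm for \textsc{Matrix Rigidity},
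which is the closest precedent for our argument. It also appears
in~\cite{BFGRS}, for metric bases of an embeddable part of the input. In
\textsc{Matrix Rigidity} the goal is only low rank, and low rank does not imply
embeddability. Lemma~\ref{lem:extend}, an application of the classical parallel
axis identity, closes this gap and lets us work directly on the corrupted
matrix. Lemma~\ref{lem:rank} adapts the well-known fact that squared distance
matrices in $\R^d$ have rank at most $d+2$ (see~\cite{DPRV}).

After compressing, we follow~\cite{BFGRS} in enumerating the edits and treating
the modified distances as unknowns. We test embeddability through the
characteristic polynomial of the Gram matrix, as Bentert, Fomin, Golovach, and
Ramanujan~\cite{BFGR} do for reweighting shortest-path metrics. It is this test
that removes $d$ from the exponent, and it would do so with the original
compression as well. We include its proof.

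\section{Preliminaries}

A \emph{distance space} $(X,\rho)$ is a finite set with a symmetric function
$\rho\colon X\times X\to\R_{\ge0}$ that is zero on the diagonal. We also write
$\rho$ for its restrictions. An \emph{embedding} is a map
$\varphi\colon X\to\R^d$, not necessarily injective, with
$\|\varphi(x)-\varphi(y)\|=\rho(x,y)$ for all $x,y\in X$, where $\|\cdot\|$ is
the Euclidean norm. If one exists, the space is \emph{$d$-embeddable}. A pair
$(O,D)$ as in the problem statement is a \emph{solution}.

The following classical criterion is needed only in Section~\ref{sec:fpt}.

\begin{proposition}[\cite{Schoenberg,YH}]\label{prop:gram}
Let $M$ be a real symmetric matrix with zero diagonal, indexed by a set $Y$. Fix
$o\in Y$ and put $G_{xy}=\frac12(M_{xo}+M_{yo}-M_{xy})$ for $x,y\in Y$. There
are points $p_x\in\R^d$ with $M_{xy}=\|p_x-p_y\|^2$ for all $x,y\in Y$ if and
only if $G$ is positive semidefinite of rank at most $d$.
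\end{proposition}

\begin{proof}
If the points exist, then $G_{xy}=\langle p_x-p_o,p_y-p_o\rangle$. Conversely,
write $G_{xy}=\langle p_x,p_y\rangle$ with $p_x\in\R^d$. Then
$\|p_x-p_y\|^2=G_{xx}+G_{yy}-2G_{xy}=M_{xy}$.
\end{proof}

We shorten the weights in the usual way~\cite{EKMR}, using the next result.

\begin{proposition}[Frank and Tardos~\cite{FT}]\label{prop:FT}
From $w\in\mathbb{Q}^r$ and a positive integer $N$, one can compute in
polynomial time a vector $\overline w\in\Z^r$ with
$\|\overline w\|_\infty\le2^{4r^3}N^{r(r+2)}$ such that $w\cdot b$ and
$\overline w\cdot b$ have the same sign whenever $b\in\Z^r$ and $\|b\|_1<N$.
\end{proposition}

\section{Compression for \EEE}\label{sec:compression}

In this section we prove the following theorem.

\begin{theorem}\label{thm:compression}
Given an instance of \EEE, one can in polynomial time either correctly answer
no, or construct an equivalent instance $((X',\rho),w'_O,w'_M,W',k_O,k_M,d)$
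with $X'\subseteq X$ and
\[
|X'|\le m:=(2k+1)(d+2k+2),
\]
in which $W'$ and all weights are at most $2^{\Oh(m^6)}$. Every solution to the
new instance is a solution to the original one.
\end{theorem}

For $k\ge1$ we have $m\le15k^2d$, so we recover the bounds $\Oh((kd)^2)$ and
$2^{\Oh((kd)^{12})}$ of~\cite{BFGRS}. For $k=0$ the problem is a plain
embeddability test, which takes polynomial time (Lemma~\ref{lem:test} with
$D=\emptyset$). As in~\cite{BFGRS}, the surviving distances are copied from the
input, so their encoding length is not reduced.

The proof has three steps.
\begin{enumerate}
\item We reject the instance if its squared distance matrix has large rank.
\item We keep $2k+1$ disjoint bases of the rows. Any solution leaves one basis
untouched, and that basis gives positions to all the discarded points.
\item We reduce the weights.
\end{enumerate}

\subsection{The rows of the distance matrix}

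The \emph{row} of a point $x$ in a distance space $(X,\rho)$ is the vector
\[
v_x=\bigl(1,\ (\rho(x,y)^2)_{y\in X}\bigr)\in\R\times\R^X .
\]
The leading $1$ turns linear relations among rows into affine ones. We first
show that a yes-instance has few independent rows.

\begin{lemma}\label{lem:rank}
In a yes-instance, the rows span a space of dimension at most $d+2k+2$.
\end{lemma}

\begin{proof}
Take a solution $(O,D)$, and let $S$ consist of $O$ and one point from each pair
in $D$. Then $|S|\le k$, and $(X\setminus S,\rho)$ has an embedding
$\varphi=(\varphi_1,\dots,\varphi_d)$. From the matrix with rows $v_x$, delete
the rows and columns indexed by $S$. This lowers the rank by at most $2k$. As a
function of $x\in X\setminus S$, each remaining column is either the constant
$1$ or
\[
\|\varphi(x)\|^2-2\langle\varphi(x),\varphi(y)\rangle+\|\varphi(y)\|^2
\]
for a fixed $y\in X\setminus S$. All these columns lie in the span of the $d+2$
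functions $1,\varphi_1,\dots,\varphi_d,\|\varphi\|^2$.
\end{proof}

Next we show that points with dependent rows never obstruct an embedding.

\begin{lemma}\label{lem:extend}
Let $(X,\rho)$ be a distance space and let $B\subseteq Y\subseteq X$. Suppose
that $v_x$ lies in the span of $\{v_b:b\in B\}$ for every $x\in X\setminus Y$.
Then every embedding $\varphi\colon Y\to\R^d$ of $(Y,\rho)$ extends to an
embedding of $(X,\rho)$.
\end{lemma}

\begin{proof}
The hypothesis remains true when $Y$ grows, so it suffices to extend $\varphi$
to one point $x\in X\setminus Y$. Write $v_x=\sum_{b\in B}\lambda_bv_b$. This
means that $\sum_b\lambda_b=1$ and
\begin{equation}\label{eq:relation}
\rho(x,y)^2=\sum_b\lambda_b\,\rho(b,y)^2\qquad\text{for all }y\in X.
\end{equation}
Put $p=\sum_b\lambda_b\varphi(b)$ and $c=\sum_b\lambda_b\|\varphi(b)-p\|^2$. For
every $y\in Y$, equation~\eqref{eq:relation} gives
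\begin{equation}\label{eq:axis}
\rho(x,y)^2=\sum_b\lambda_b\bigl\|(\varphi(b)-p)+(p-\varphi(y))\bigr\|^2
=c+\|p-\varphi(y)\|^2,
\end{equation}
where the cross term vanishes because $\sum_b\lambda_b(\varphi(b)-p)=0$. Now
apply~\eqref{eq:relation} with $y=x$, use the symmetry of $\rho$, and
apply~\eqref{eq:axis} with $y=b$:
\[
0=\rho(x,x)^2=\sum_b\lambda_b\,\rho(x,b)^2
=\sum_b\lambda_b\bigl(c+\|p-\varphi(b)\|^2\bigr)=2c.
\]
Hence $c=0$, and by~\eqref{eq:axis} we may set $\varphi(x)=p$.
\end{proof}

\subsection{Compression}

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
We compute the rows $v_x$ once, from the whole input, and apply each of the
following two rules once. The first is safe by Lemma~\ref{lem:rank}.

\begin{reduction}\label{rule:rank}
If the rows span a space of dimension greater than $d+2k+2$, answer no.
\end{reduction}

\begin{reduction}\label{rule:bases}
Set $R:=X$. For $i=1,\dots,2k+1$, stopping early if $R=\emptyset$, choose
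$B_i\subseteq R$ whose rows form a basis of the span of $\{v_x:x\in R\}$, and
set $R:=R\setminus B_i$. Restrict the instance to $X'=\bigcup_iB_i$.
\end{reduction}

There are at most $n$ rounds, each a Gaussian elimination, so the rules take
polynomial time. After the first rule, each $B_i$ has at most $d+2k+2$ points.
Thus $|X'|\le m$.

We show that Reduction Rule~\ref{rule:bases} is safe. A solution $(O,D)$ on $X$
restricts to the solution $(O\cap X',D\cap X'^{(2)})$ on $X'$, since weights are
nonnegative.

Conversely, let $(O,D)$ be a solution on $X'$. We claim that it is a solution on
$X$. We may assume $X'\ne X$, so all $2k+1$ rounds took place. Let $\rho'$ be
the distance on $X\setminus O$ obtained from $\rho$ by making the modifications
of this solution. Then $(X'\setminus O,\rho')$ is $d$-embeddable. Call a point
\emph{touched} if it lies in $O$ or in a pair of $D$. At most $k_O+2k_M\le2k$
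points are touched, all of them in $X'$. Hence one of the disjoint sets
$B_1,\dots,B_{2k+1}$, say $B$, contains no touched point.

Every $x\in X\setminus X'$ was still in $R$ when $B$ was chosen, so $v_x$ is a
linear combination of the rows $v_b$ with $b\in B$. The points of
$B\cup(X\setminus X')$ are untouched. Their rows in $(X\setminus O,\rho')$ are
therefore their original rows with the coordinates in $O$ deleted, and the same
linear relations hold. By Lemma~\ref{lem:extend}, applied to
$(X\setminus O,\rho')$ with $Y=X'\setminus O$, this space is $d$-embeddable.
This proves the claim.

Finally, list $W$ and the weights of the points and pairs of $X'$ in a vector of
length $r=\Oh(m^2)$, and apply Proposition~\ref{prop:FT} with $N=r+1$. The
resulting integers $W',w'_O,w'_M$ have absolute value at most
$2^{\Oh(r^3)}=2^{\Oh(m^6)}$. The sign of every combination with coefficients in
$\{-1,0,1\}$ is preserved. In particular, the new numbers are nonnegative, and
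$w_O(O)+w_M(D)\le W$ holds exactly when $w'_O(O)+w'_M(D)\le W'$. So the
solutions on $X'$ are unchanged.
\end{proof}

\section{FPT algorithm parameterized by solution size and dimension}
\label{sec:fpt}

Once the instance is small, we can try all choices of $O$ and $D$. To decide
whether suitable new distances exist, we use the following special case of the
decision procedure for the existential theory of the reals.

\begin{proposition}[{\cite[Theorem 13.13]{BPR}}]\label{prop:BPR}
Consider $s$ constraints, each of the form $P\ge0$ or $P=0$, where $P$ is a real
polynomial of degree at most $\ell\ge2$ in $q\ge1$ variables. Whether they have
a common real solution can be decided with $s^{q+1}\ell^{\Oh(q)}$ arithmetic
operations and comparisons.
\end{proposition}

The next lemma is the embeddability test of~\cite{BFGR}, stated for our setting.

\begin{lemma}\label{lem:test}
Let $(Y,\rho)$ be a distance space on $s$ points and let $D\subseteq Y^{(2)}$
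have $q$ pairs. In time $(s+2)^{\Oh(q+1)}$ one can decide whether the space can
be made $d$-embeddable by modifying only distances of pairs in $D$.
\end{lemma}

\begin{proof}
We may assume $s\ge2$. In the matrix $(\rho(x,y)^2)_{x,y\in Y}$, replace the two
entries of each pair $e\in D$ by a variable $z_e$, and form the matrix $G(z)$ of
Proposition~\ref{prop:gram}. We must decide whether $G(z)$ is positive
semidefinite of rank at most $d$ for some $z\in\R^D$. Write
\[
\det(tI+G(z))=t^s+c_1(z)t^{s-1}+\dots+c_s(z).
\]
For fixed $z$, this polynomial equals $\prod_i(t+\mu_i)$, where the $\mu_i$ are
the real eigenvalues of the symmetric matrix $G(z)$. We claim that $G(z)$ is
positive semidefinite of rank at most $d$ if and only if
\begin{equation}\label{eq:signs}
c_j(z)\ge0\ \text{ for }j\le d,\qquad c_j(z)=0\ \text{ for }j>d,
\end{equation}
where $j$ ranges over $1,\dots,s$. If all $\mu_i$ are nonnegative and at most
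$d$ are nonzero, expanding the product gives~\eqref{eq:signs}. Conversely,
under~\eqref{eq:signs} the polynomial has no positive root, so no $\mu_i$ is
negative. It also vanishes to order at least $s-d$ at $t=0$, so at most $d$ of
the $\mu_i$ are nonzero.

The entries of $G(z)$ are affine in $z$, so $\det(tI+G(z))$ has degree at most
$s$ in the $q+1$ variables $(t,z)$. We compute its coefficients in time
$(s+2)^{\Oh(q+1)}$ by evaluating it on the grid $\{0,\dots,s\}^{q+1}$ and
interpolating. If $q=0$, we check~\eqref{eq:signs} directly. Otherwise we apply
Proposition~\ref{prop:BPR} to these $s$ constraints, with $\ell=s$.
\end{proof}

\begin{theorem}\label{thm:fpt}
\EEE{} can be solved in time $(d+k)^{\Oh(k)}+n^{\Oh(1)}$.
\end{theorem}

\begin{proof}
If $k=0$, apply Lemma~\ref{lem:test} to the input with $D=\emptyset$. Let
$k\ge1$. In time $n^{\Oh(1)}$, Reduction Rules~\ref{rule:rank}
and~\ref{rule:bases} either answer no or give an equivalent instance on a set
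$X'$ of at most $m=(d+k)^{\Oh(1)}$ points.

Enumerate all $O\subseteq X'$ and $D\subseteq(X'\setminus O)^{(2)}$ with
$|O|\le k_O$ and $|D|\le k_M$. (A pair containing an outlier never needs to be
modified.) For each choice with $w_O(O)+w_M(D)\le W$, apply Lemma~\ref{lem:test}
to $(X'\setminus O,\rho)$ and $D$. The instance is a yes-instance exactly when
one of these tests succeeds, and the corresponding pair $(O,D)$ is then a
solution to the original instance. There are at most
$(m+1)^{k_O}(m^2+1)^{k_M}$ choices, and each takes time $(m+2)^{\Oh(k_M+1)}$.
The total time after compression is $m^{\Oh(k)}=(d+k)^{\Oh(k)}$.
\end{proof}

\end{document}
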